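\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\aut}{Aut}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cp}{\mathcal{CP}}
\newcommand{\psd}{{\mathcal{S}_+}}
\newcommand{\tok}{\xrightarrow{\K}}
\newcommand{\tokk}{\xrightarrow[\K]{}}
\newcommand{\tocpt}{\xrightarrow{\cp}}
\newcommand{\tocpb}{\xrightarrow[\cp]{}}

\title{Completely Positive Homomorphisms by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roberson showed that a graph $X$ has a homomorphism to a graph $Y$ exactly
when either of two conic feasibility programs has a completely positive
solution. We prove this with one application of the Cauchy--Schwarz
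inequality. Earlier direct arguments first determine the structure of a
solution. Ours compares the sum of all its entries with the sum of the entries
in its diagonal blocks, and as a result it also applies to approximate
solutions, up to a sharp threshold. We also give a short proof of Roberson's
description of strong conic homomorphisms by generalized Lov\'asz theta
functions.
\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $X$ to a graph $Y$ is a function
$\varphi\colon V(X)\to V(Y)$ that takes edges to edges, and $X\to Y$ means that
one exists. We write $\sim$ for adjacency. Our graphs are finite, simple and
have at least one vertex, so $y\not\sim y'$ holds in particular when $y=y'$.

In~\cite{Rob}, building on work of Laurent and Piovesan~\cite{LP}, Roberson
attached a weak and a strong feasibility program to a pair of graphs and a cone
of matrices. His main theorem~\cite[Theorem~4.1]{Rob} says that over the
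completely positive cone each program is feasible if and only if $X\to Y$. The
proof splits a solution into rank one terms and contracts each term to a matrix
indexed by $V(X)$. Since the contractions are positive semidefinite and sum to
a matrix of rank one, each term is a solution up to scale, and a homomorphism
can be read from its support. Man\v{c}inska, Roberson and
Varvitsiotis~\cite{MRV} use the same method for isomorphisms, and Sikora and
Varvitsiotis~\cite{SV} extend the theorem to nonlocal games.

The shortest argument we know of in the literature is that of Nikolentzos and
Vazirgiannis~\cite[Theorem~3]{NV}; an earlier relative is due to Mehta and
Aurora~\cite[Section~4]{MA}. It is written for isomorphisms but carries over to
homomorphisms. One shows that certain sums of Gram vectors all coincide, picks
a positive coordinate of the common sum, and reads the map from that
coordinate.

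We keep the last of these steps, which all of the above direct proofs share in
some form, and replace everything before it by a count. If there is no
homomorphism then every coordinate misses a vertex of $X$, and this gives
$n^2\le n(n-1)$ for $n=|V(X)|$. The idea of applying Cauchy--Schwarz on a
support is not ours. It underlies the completely positive formulation of the
independence number by de Klerk and Pasechnik~\cite{dKP}, which is closely tied
to the Motzkin--Straus theorem~\cite{MS}. Roberson points out that~\cite{dKP}
gives a second route to his theorem, but that route passes through a graph
product, and needs a perturbation theorem for completely positive matrices to
reach the weak program. Our observation is that counting blocks of indices, in
place of single indices, settles the weak program directly.

We then turn to the theorem of~\cite{Rob} which, for a general cone, expresses
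the strong program through the two theta functions of Dukanovic and
Rendl~\cite{DR}. We prove it without eigenvalues or the sandwich theorem. No
result from the literature is used in any of our proofs. Statement numbers
in~\cite{Rob} refer to the arXiv version.

\section{Cones}

The \emph{Gram matrix} of a family of vectors in $\mathbb{R}^d$ is the matrix
of their inner products. The Gram matrices of arbitrary vectors form the
positive semidefinite cone $\psd$, and those of entrywise nonnegative vectors
form the \emph{completely positive} cone $\cp$. We write $J$ for the all ones
matrix, so that $\langle H,J\rangle$ is the sum of the entries of $H$.

Throughout, $\K\subseteq\psd$ is a cone that is convex in each matrix size and
invariant under simultaneous permutations of rows and columns. This includes
$\cp$ and all the other frabjous cones of~\cite{Rob}.

\section{Conic Homomorphisms}

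Fix graphs $X$ and $Y$, and let $n=|V(X)|$ and $m=|V(Y)|$. The \emph{block
sums} of a matrix $H$ indexed by $V(X)\times V(Y)$ are the numbers
\[
h_{x,x'}=\sum_{y,y'}H_{xy,x'y'}\qquad (x,x'\in V(X)).
\]

\begin{definition}[\cite{Rob}]
Consider the conditions
\begin{align}
h_{x,x'}&=1 &&\text{for all } x,x'\in V(X),\label{sum}\\
H_{xy,x'y'}&=0 &&\text{whenever } x\sim x' \text{ and } y\not\sim y',\label{edge}\\
H_{xy,xy'}&=0 &&\text{whenever } y\ne y'.\label{diag}
\end{align}
A matrix $H\in\K$ satisfying all three is a \emph{strong $\K$-homomorphism},
and we write $X\tok Y$ if there is one. When the matrices in $\K$ are entrywise
nonnegative, a matrix $H\in\K$ satisfying~\eqref{sum} and~\eqref{edge} is a
\emph{weak $\K$-homomorphism}, and we write $X\tokk Y$ if there is one.
\end{definition}

Whenever $H$ is the Gram matrix of vectors $w_{xy}$ we put $w_x=\sum_y w_{xy}$,
so that $h_{x,x'}=\langle w_x,w_{x'}\rangle$.

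\subsection{The Completely Positive Cone}

\begin{theorem}[Roberson]\label{thm:main}
The following statements about graphs $X$ and $Y$ are equivalent:
\begin{enumerate}
\item[(a)] $X\to Y$;
\item[(b)] $X\tocpt Y$;
\item[(c)] $X\tocpb Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): Given a homomorphism $\varphi$, let $w_{xy}\in\mathbb{R}$
be $1$ if $y=\varphi(x)$ and $0$ otherwise. The Gram matrix of these numbers
satisfies \eqref{sum}--\eqref{diag}.

(b) $\Rightarrow$ (c): Forget condition~\eqref{diag}.

(c) $\Rightarrow$ (a): Let $H$ be the Gram matrix of nonnegative vectors
$w_{xy}$ and satisfy~\eqref{sum} and~\eqref{edge}. Suppose that some coordinate
$i$ has $w_x(i)>0$ for every $x$. Choose $\varphi(x)$ with
$w_{x\varphi(x)}(i)>0$. Then $H_{x\varphi(x),x'\varphi(x')}>0$ for all $x,x'$,
so $\varphi$ is a homomorphism by~\eqref{edge}.

Otherwise, for each $i$ at most $n-1$ of the numbers $w_x(i)$ are nonzero, and
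\eqref{sum} together with Cauchy--Schwarz gives the contradiction
\[
n^2=\sum_i\Big(\sum_x w_x(i)\Big)^2\le (n-1)\sum_i\sum_x w_x(i)^2=(n-1)n.
\qedhere
\]
\end{proof}

\subsection{Approximate Solutions}

The proof used only two consequences of the equations~\eqref{sum}, namely
$\langle H,J\rangle=n^2$ and $\sum_x h_{x,x}=n$. Without them, the same lines
give the following bound.

\begin{theorem}\label{thm:partial}
Let $k$ be the largest order of an induced subgraph of $X$ having a
homomorphism to $Y$. Every $H\in\cp$ satisfying~\eqref{edge} has
\[
\langle H,J\rangle\le k\sum_x h_{x,x},
\]
and equality holds for some nonzero $H\in\cp$ satisfying~\eqref{edge}
and~\eqref{diag}.
\end{theorem}

\begin{proof}
For each coordinate $i$, the choice of $\varphi$ made above maps the subgraph
induced by $\{x:w_x(i)>0\}$ homomorphically to $Y$. Hence this set has at most
$k$ elements, and Cauchy--Schwarz applies with $k$ in place of $n-1$. For
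equality, apply the construction from (a) $\Rightarrow$ (b) to a homomorphism
defined on $k$ vertices, with $w_{xy}=0$ for all other $x$.
\end{proof}

For $Y=K_1$ we have $k=\alpha(X)$, and this is the theorem of de Klerk and
Pasechnik~\cite{dKP}. For general $Y$, the inequality can also be deduced from
the Motzkin--Straus theorem applied to the graph $X\ltimes Y$ of the next
section. The zeros in~\eqref{edge} are what allow us to do without that
theorem.

\begin{corollary}\label{cor:robust}
Let $n\ge2$ and $\varepsilon<1/(2n-3)$. If some $H\in\cp$
satisfies~\eqref{edge} and has all its block sums within $\varepsilon$ of $1$,
then $X\to Y$. This fails for $\varepsilon=1/(2n-3)$.
\end{corollary}

\begin{proof}
If $X\not\to Y$ then $k\le n-1$, so
$\sum_{x\ne x'}h_{x,x'}\le(n-2)\sum_x h_{x,x}$. Therefore
$(n-1)(1-\varepsilon)\le(n-2)(1+\varepsilon)$, that is,
$\varepsilon\ge1/(2n-3)$.

For sharpness take $X=K_n$ and $Y=K_{n-1}$. For each vertex $x$, fix a
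bijection from $V(X)\setminus\{x\}$ to $V(Y)$, and let $v_x$ be the indicator
vector of its graph in $V(X)\times V(Y)$. The matrix
$\frac{2}{2n-3}\sum_x v_xv_x^\intercal$ is completely positive,
satisfies~\eqref{edge}, and has block sums $1\pm1/(2n-3)$.
\end{proof}

\section{Homomorphisms and Theta Functions}

For a graph $Z$, let $\K(Z)$ be the set of matrices in $\K$, indexed by $V(Z)$,
that vanish on all pairs of adjacent vertices. The theta functions
of~\cite{DR} are
\begin{align*}
\vartheta^\K(Z)&=\sup\{\langle M,J\rangle : M\in\K(Z),\ \tr(M)=1\},\\
\Theta^\K(Z)&=\inf\{t : N\in\K(Z),\ N-J\succeq0,\ N_{z,z}=t\text{ for all }z\}.
\end{align*}
The \emph{homomorphic product} $X\ltimes Y$ is the graph on $V(X)\times V(Y)$
whose adjacent pairs are the positions listed in~\eqref{edge}
and~\eqref{diag}. A strong $\K$-homomorphism is thus a member of
$\K(X\ltimes Y)$ with all block sums equal to $1$.

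For a general cone we cannot save a term in Cauchy--Schwarz, and we use the
inequality with all $n$ terms. If $H$ is the Gram matrix of any vectors
$w_{xy}$, expanding the right side shows that
\begin{equation}\label{lagrange}
n\sum_x h_{x,x}-\langle H,J\rangle=\frac12\sum_{x,x'}\|w_x-w_{x'}\|^2 .
\end{equation}
So the left side is nonnegative, and it vanishes if and only if the $w_x$
coincide, which happens if and only if all block sums are equal. This equality
case is essentially \cite[Lemma~4.2]{Rob}, where it is attributed
to~\cite{CMRSSW}. It yields the next result, which is
\cite[Theorem~6.1]{Rob}.

\begin{theorem}[Roberson]\label{thm:theta}
We have $X\tok Y$ if and only if $\vartheta^\K(X\ltimes Y)=n$ and the supremum
is attained. When $Y$ is vertex transitive, a third equivalent statement is
that $\Theta^\K(X\ltimes Y)=m$ and the infimum is attained.
\end{theorem}

\begin{proof}
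By~\eqref{diag}, the trace of a matrix in $\K(X\ltimes Y)$ is the sum of its
diagonal block sums. So~\eqref{lagrange} shows that a feasible $M$ for
$\vartheta^\K$ has value at most $n$, with equality exactly when all its block
sums are $1/n$. The feasible solutions of value $n$ are therefore precisely the
matrices $H/n$ with $H$ a strong $\K$-homomorphism. This proves the first
claim.

Let $N$ be feasible for $\Theta^\K$ with value $t$, and let $N-J$ be the Gram
matrix of vectors $u_{xy}$. By~\eqref{diag},
\[
\Big\|\sum_y u_{xy}\Big\|^2=mt-m^2\quad\text{for every }x.
\]
Hence $t\ge m$. If $t=m$ then these vector sums vanish, so all block sums of
$N-J$ vanish, and $N/m^2$ is a strong $\K$-homomorphism.

Conversely, let $Y$ be vertex transitive and let $H$ be a strong
$\K$-homomorphism. Averaging $H$ over the action of $\aut(Y)$ on the second
coordinate preserves \eqref{sum}--\eqref{diag} and membership in $\K$, and
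makes every diagonal entry $1/m$. Let the averaged $H$ be the Gram matrix of
vectors $w_{xy}$. By~\eqref{lagrange}, all the $w_x$ equal one unit vector $w$,
and $\langle w_{xy},w\rangle=\sum_{y'}H_{xy,xy'}=1/m$. It follows that
\[
\langle mw_{xy}-w,\;mw_{x'y'}-w\rangle=m^2H_{xy,x'y'}-1 .
\]
Thus $m^2H-J\succeq0$, and $m^2H$ is feasible for $\Theta^\K$ with value $m$.
\end{proof}

The averaging step is the one in~\cite{Rob}, and the device of subtracting a
common vector appears in Section~7 of that paper, in connection with projective
rank. Using it here removes the need to convert solutions of one theta program
into solutions of the other, and with it the eigenvalue arguments.

\section{Discussion}

Compared with~\cite{Rob}, the proof of Theorem~\ref{thm:main} needs no
contractions, no fact about summands of a rank one matrix, and no reduction to
rank one solutions. The argument of~\cite{NV} is already only a few lines long,
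and our saving over it is small: the two steps that identify the $w_x$ and
locate a positive coordinate become one inequality. The simplification there
lies in what has to be established, more than in length. We never show that
the $w_x$ are equal, and we use two linear equations in place of the whole
system~\eqref{sum}. This is why Theorem~\ref{thm:partial} and
Corollary~\ref{cor:robust}, where the $w_x$ may differ, need no further idea.

Complete positivity enters at a single point: two nonnegative vectors that are
positive in a common coordinate cannot be orthogonal. For the other cones
studied in~\cite{Rob}, the programs describe quantum and entanglement-assisted
homomorphisms and their relaxations. Those descriptions amount to the equality
case of~\eqref{lagrange}, and we claim no simplification of them.

\end{document}
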